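\documentclass[12pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\title{Tight bounds on the size of separation automata for parity games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Even}{\mathrm{EvenCycles}}
\newcommand{\Odd}{\mathrm{OddCycles}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Ex}{\mathop{\mathbf{E}}\nolimits}

\begin{document}

\maketitle

\begin{abstract}
A separation automaton reads the nodes and the priorities along a path in an $n$-node graph with $d$ priorities. It has to reach an accepting state if all cycles of the graph are even, and to avoid this state if all cycles are odd. We prove that for $2\le d\le n^2$ the smallest deterministic separation automaton has $n^{\Theta(\log(2+d/\log n))}$ states. Quasi-polynomial lower bounds were previously known under a stronger separation requirement. Without that requirement the best bound was linear.

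We also find the price of accepting early. For two priorities and every $t>n$, the smallest separation automaton that accepts within $t$ steps has $\Theta(n)\cdot 2^{\Theta(n^2/t)}$ states. This improves the lower bound $\exp(\Omega(n^5/t^4))$ of Kozachinskiy and Vyalyi.
\end{abstract}

\section{Introduction}

The size of the smallest deterministic automaton recognizing a language is given by the Myhill--Nerode theorem. Much less can be said about automata that only have to \emph{separate} two languages. Such an automaton may behave arbitrarily on words outside both languages, so a lower bound argument must keep its words inside them.

This paper is about a separation problem that comes from parity games. The two languages consist of paths in small graphs, and the difficulty is that all parts of a very long word have to fit into one graph. Kozachinskiy and Vyalyi~\cite{KV} made the problem more tractable by limiting the time that an automaton may take to accept. We determine the optimal trade-off between time and size in their setting. Then we remove the time limit and determine the size of the smallest separating automaton, up to a constant factor in the exponent.

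We begin with the necessary background.

\subsection{Parity games}

In a parity game two players, Even and Odd, move a token along the edges of a directed graph with $n$ nodes. Each node belongs to one of the players, who chooses the move from it. Each edge carries a \emph{priority} from $\{1,\ldots,d\}$. Even wins an infinite play if the largest priority that occurs infinitely often is even, and Odd wins otherwise. The winner always has a memoryless winning strategy~\cite{EJ}. As there are at most $n^2$ edges, larger values of $d$ are of little interest.

Calude et al.~\cite{CJKLS} showed in 2017 that the winner can be found in time $n^{O(\log d)}$, and other quasi-polynomial algorithms soon followed~\cite{JL,Leh}. Polynomial-time algorithms were announced in 2026; see the preprint of Comin~\cite{Comin} and its references to the work of OpenAI and of Hajiaghayi and Mittal. They rely on numerical search rather than on automata, and our results are independent of them.

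\subsection{Separation approach to parity games}

Call a graph \emph{even} if the largest priority on each of its cycles is even, and define \emph{odd} graphs in the same way. A memoryless winning strategy confines the play to an even or to an odd graph, according to the winner. Write a path as a sequence of pairs (a node, the priority of the edge taken from it). The infinite paths of even graphs then form a language $\Even_{n,d}$, and those of odd graphs form a language $\Odd_{n,d}$.

A \emph{separation automaton} is a deterministic automaton that reaches a state $q_{accept}$ on every word of $\Even_{n,d}$ and on no word of $\Odd_{n,d}$. The product of a parity game with such an automaton is a reachability game with the same winner. This view of the quasi-polynomial algorithms is due to Boja\'nczyk and Czerwi\'nski~\cite{BC} and to Czerwi\'nski et al.~\cite{CDFJLP}. We denote the least number of states of a separation automaton by $S(n,d)$.

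The known constructions are \emph{strong} separators: one of the two languages can be enlarged to the set of all words won by the corresponding player. Czerwi\'nski et al.\ proved a quasi-polynomial lower bound for strong separators by finding a universal tree in each of them (see also~\cite{CFGO}, and see~\cite{Parys} for a discussion of the two notions). They asked whether such a bound holds when only $\Even_{n,d}$ and $\Odd_{n,d}$ have to be separated. When the nodes are visible, a proof has to use determinism, since a non-deterministic automaton can guess a repeated node and inspect one cycle~\cite{KV}. To our knowledge, the best lower bound on $S(n,d)$ so far was $n+1$, proved in~\cite{KV}.

To approach this question, Kozachinskiy and Vyalyi considered separation \emph{in time $t$}, where words of $\Even_{n,d}$ must be accepted within $t$ steps. Let $S(n,d,t)$ be the least number of states needed for that.

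\begin{theorem}[Kozachinskiy and Vyalyi, \cite{KV}]\label{thm:KV}
$S(n,2,t)\ge\exp(\Omega(n^5/t^4))$.
\end{theorem}

This bound is trivial for $t\ge n^{5/4}$, whereas the linear-size automaton described in~\cite{KV} needs time of order $n^2$. We are not aware of any later progress on this gap.

\subsection{Our contribution}

Our first theorem closes the gap.

\begin{theorem}\label{thm:time}
There are absolute constants $c,C>0$ such that for all $t>n\ge2$,
$$c\,n\cdot 2^{n^2/(1000t)}\le S(n,2,t)\le C\,n\cdot 2^{4n^2/t}.$$
\end{theorem}

So polynomially many states suffice exactly when $t=\Omega(n^2/\log n)$. The theorem covers every $t$ for which separation is possible. Indeed, the word $(1,2)(2,1)(3,1)\ldots(n,1)$ of length $n$ can be continued in an even graph (return to node $1$) and in an odd graph (stay at node $n$).

Our second theorem has no restriction on time. It answers the question of~\cite{CDFJLP} for deterministic automata, which is the form in which it is studied in~\cite{KV}.

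\begin{theorem}\label{thm:main}
For all $n\ge2$ and $2\le d\le n^2$,
$$S(n,d)=n^{\Theta(\log(2+d/\log n))}.$$
\end{theorem}

The new part is the lower bound; the upper bound comes from~\cite{JL,CDFJLP}. In this range of $d$, separation automata of polynomial size exist if and only if $d=O(\log n)$. For $d\ge(\log n)^{1+\varepsilon}$ with a fixed $\varepsilon>0$ the number of states is $n^{\Theta(\log d)}$, and in particular $S(n,n)=n^{\Theta(\log n)}$. We do not determine the constants in the exponents of either theorem.

\subsection{Auxiliary results}

As in~\cite{KV}, both lower bounds come from pairs of paths, one in an even graph and one in an odd graph, that lead the automaton to the same state. We find these pairs by elementary probabilistic arguments.

For Theorem~\ref{thm:time} we use even and odd graphs of the same kind as in~\cite{KV}. The new tool is Lemma~\ref{lem:stable}. It provides sets of non-accepting states in which the automaton can be kept while at least half of the nodes are available at every step. The task of the automaton here is close to deterministic approximate counting of distinct elements in a stream, for which Chakrabarti and Kale~\cite{CK} proved lower bounds by a different method.

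For Theorem~\ref{thm:main} the tool is Lemma~\ref{lem:weights}. It concerns a random pair of graphs built from $\Theta(\log n)$ nested levels, and shows that each level forces the automaton to store $\Omega(\log(d/\log n))$ further bits. Nesting two copies of a graph by means of an even and an odd edge is familiar from Lehtinen's games of large register index~\cite{Leh}. We add random priorities, a third copy, and random names for the nodes. The names are handled by symmetrization in the spirit of Vapnik and Chervonenkis~\cite{VC}.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$. The symbol $\log$ stands for the binary logarithm.

\subsection{Separation automata}

We use the model of~\cite{KV}. A \emph{game graph} is a directed graph on $[n]$ whose edges have priorities in $[d]$ and in which every node has an outgoing edge. It may have loops but has no parallel edges. A \emph{cycle} is a non-empty closed walk. A game graph is even (odd) if the largest priority on every cycle is even (odd).

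An infinite word $(v_1,l_1)(v_2,l_2)\ldots$ over $[n]\times[d]$ is in $\Even_{n,d}$ if some even game graph has, for every $i$, an edge from $v_i$ to $v_{i+1}$ of priority $l_i$. Odd game graphs define $\Odd_{n,d}$ in the same way.

Let $\A$ be a deterministic automaton over $[n]\times[d]$ with a finite set of states $Q$ and initial state $q_{start}$. We write $\delta(q,f)$ for the state reached from $q$ on a finite word $f$. The automaton \emph{separates} $\Even_{n,d}$ from $\Odd_{n,d}$ if it has a state $q_{accept}$ such that:
\begin{itemize}
\item for $w\in\Even_{n,d}$ we have $\delta(q_{start},w_1\ldots w_i)=q_{accept}$ for all large enough $i$;
\item for $w\in\Odd_{n,d}$ we have $\delta(q_{start},w_1\ldots w_i)\neq q_{accept}$ for all $i\ge0$.
\end{itemize}
It separates them \emph{in time $t$} if the first equality holds for all $i\ge t$.

\subsection{Known bounds}

Restricting the alphabet shows that $S(n,d)$ is non-decreasing in $d$. We need two earlier results.

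\begin{proposition}[Proposition 11 in \cite{KV}]\label{prop:linear}
$S(n,2)\ge n+1$.
\end{proposition}

\begin{proposition}[\cite{JL,CDFJLP}]\label{prop:upper}
For all $n,h\ge1$ there is a deterministic automaton with $O\bigl(n\binom{\lceil\log n\rceil+h+1}{h}\bigr)$ states and with an absorbing state that is reached on every word of $\Odd_{n,2h}$ and on no word of $\Even_{n,2h}$.
\end{proposition}

Adding $1$ to all priorities exchanges even and odd graphs. We may therefore apply Proposition~\ref{prop:upper} with $h=d$. The inequality $\binom{a+d}{d}\le(e(1+d/a))^a$ for $a=\lceil\log n\rceil+1$ then gives
\begin{equation}\label{eq:upper}
S(n,d)\le n^{\log(2+d/\log n)+O(1)}\qquad\text{for }2\le d\le n^2.
\end{equation}

\section{Proof of Theorem \ref{thm:time}}

The upper bound is proved in Subsection~\ref{sec:construction}. For the lower bound we establish the following explicit statement.

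\begin{theorem}\label{thm:time-explicit}
Let $n$ be large enough and let $t>n$. Set $J=\lceil 80t/n\rceil$ and $s=\lfloor n/(4J)\rfloor-1$. If $s\ge1$, then
$$S(n,2,t)\ge\min\left\{e^{n/200},\ \frac J2\left((4/3)^s-1\right)\right\}.$$
\end{theorem}

To deduce the lower bound of Theorem~\ref{thm:time}, put $x=n^2/t<n$. Since $80t/n\le J\le81t/n$, we have $J/2\ge40n/x$ and $s\ge x/324-2$. Note that $\log(4/3)/324>1/1000$. Hence, if $x$ (and with it $n$) exceeds a suitable absolute constant, both terms of the minimum are at least $n2^{x/1000}$. For smaller $x$ the required bound is $\Omega(n)$, and it follows from Proposition~\ref{prop:linear}.

We turn to Theorem~\ref{thm:time-explicit}. Fix an automaton $\A$ that separates $\Even_{n,2}$ from $\Odd_{n,2}$ in time $t$.

A \emph{piece} is a finite word that either has only letters of priority $1$ or consists of one letter. A word is \emph{simple} if it is a concatenation of pieces whose sets of nodes are pairwise disjoint.

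A simple word that misses some node $z$ is a prefix of a word from $\Odd_{n,2}$. To see this, append $(z,1)(z,1)\ldots$ to it, take the edges traversed by the resulting word, and put loops of priority $1$ at the unused nodes. The priority of an edge is determined by its source, so this is a game graph. No edge leads to an earlier piece, and every edge of priority $2$ leads to a later piece or to $z$. So no cycle contains priority $2$.

For a state $q$, let $\cost(q)$ be the least number of distinct nodes in a simple word leading from $q_{start}$ to $q$, and let $U(q)$ be the set of nodes of one optimal word. If there is no such word, the cost is infinite. We have $\cost(q_{start})=0$ and, by the previous paragraph, $\cost(q_{accept})\ge n$. If $q$ has finite cost and $f$ is a piece with at most $j$ distinct nodes, none of them in $U(q)$, then
\begin{equation}\label{eq:cost}
\cost(\delta(q,f))\le\cost(q)+j.
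\end{equation}

Let $Q_a=\{q:\cost(q)\le a\}$. Call a set $C\subseteq Q$ \emph{stable} if for every $q\in C$ there are at least $n/2$ nodes $v$ with $\delta(q,(v,1))\in C$. The proof rests on two lemmas.

\begin{lemma}\label{lem:stable}
If $a\le n/4$ and $|Q_{a+s}\setminus Q_a|<(4/3)^s-1$, then there is a stable set $C$ with $Q_a\subseteq C\subseteq Q_{a+s}$.
\end{lemma}

\begin{lemma}\label{lem:order}
Let $n$ be large enough, let $|Q|\le e^{n/200}$, and let $C_1,\ldots,C_r$ be stable sets, where $r\le n$. Then there is a sequence $\sigma$ of $\lfloor n/4\rfloor$ distinct nodes with the following property. For all $i\in[r]$ and $q\in C_i$, some subsequence $v_1,\ldots,v_\ell$ of $\sigma$ with $\ell\ge n/40$ satisfies
$$\delta(q,(v_1,1)\ldots(v_\ell,1))\in C_i.$$
\end{lemma}

We first derive Theorem~\ref{thm:time-explicit} from them. Suppose that $|Q|$ is smaller than both terms of the minimum. Put $a_j=j(s+1)$, so that $a_J\le n/4$. The $J$ sets $Q_{a_j+s}\setminus Q_{a_j}$ with $0\le j<J$ are disjoint. Hence fewer than $J/2$ of them have size at least $(4/3)^s-1$. By Lemma~\ref{lem:stable} there are indices $0\le j_1<\ldots<j_r<J$ with $r>J/2$ and stable sets $C_i$ such that
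$$Q_{a_{j_i}}\subseteq C_i\subseteq Q_{a_{j_i}+s}.$$
Take $\sigma$ from Lemma~\ref{lem:order}.

We build a word in $r$ rounds. Round $i$ starts in a state of $C_i$; for $i=1$ this is $q_{start}$. First we read the word provided by Lemma~\ref{lem:order} and arrive at some $q'\in C_i$. Then we read a letter $(z,2)$, where $z$ is neither in $\sigma$ nor in $U(q')$. Such a node exists, because each of these sets has at most $n/4$ elements. By~\eqref{eq:cost}, the new state has cost at most $a_{j_i}+s+1=a_{j_i+1}$. If $i<r$, it therefore belongs to $C_{i+1}$. If $i=r$, its cost is at most $n/4$, so it is not $q_{accept}$.

The resulting word has length at least $rn/40\ge Jn/80\ge t$. It describes a path in the following game graph. From each node of $\sigma$ there are edges of priority $1$ to all later nodes of $\sigma$ and to all nodes outside $\sigma$. From each node outside $\sigma$ there are edges of priority $2$ to all nodes. The edges of priority $1$ form no cycle, so the graph is even. Thus $\A$ must be in $q_{accept}$ after reading our word, a contradiction.

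\subsection{Proof of Lemma \ref{lem:stable}}

Start with $C=Q_{a+s}$. While $C$ is not stable, choose $q\in C$ for which the set
$$B(q)=\{v\in[n]:\delta(q,(v,1))\notin C\}$$
has more than $n/2$ elements, record this set, and then delete $q$ from $C$. It suffices to show that no state of $Q_a$ is ever deleted.

Suppose otherwise. List the deleted states in order as $q_1,\ldots,q_\ell$, stopping at the first one that lies in $Q_a$. Then $\ell\le|Q_{a+s}\setminus Q_a|+1<(4/3)^s$. Since $|U(q_\ell)|\le n/4$, each set $B(q_i)\setminus U(q_\ell)$ has more than $n/4$ elements. The probability that $s$ independent uniformly random nodes miss at least one of these sets is at most $\ell(3/4)^s<1$. So some set $Y\subseteq[n]\setminus U(q_\ell)$ with $|Y|\le s$ meets every $B(q_i)$.

For $v\in Y\cap B(q_i)$, the letter $(v,1)$ leads from $q_i$ either to some $q_j$ with $j<i$ or out of $Q_{a+s}$. Repeating such steps, we get a word over $Y\times\{1\}$ that leads from $q_\ell$ out of $Q_{a+s}$. This word is a piece with at most $s$ distinct nodes, none of them in $U(q_\ell)$. This contradicts~\eqref{eq:cost}.\qed

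\subsection{Proof of Lemma \ref{lem:order}}

Let $h=\lfloor n/4\rfloor$ and let $\sigma$ be a uniformly random sequence of $h$ distinct nodes. Fix $i$ and $q\in C_i$. Start $\A$ in $q$ and scan $\sigma$. At a node $v$, read the letter $(v,1)$ if this keeps $\A$ in $C_i$, and skip $v$ otherwise.

By stability, whatever the previous nodes were, the next node is read with probability at least $(n/2-h)/n\ge1/4$. So the number of letters read stochastically dominates a binomial random variable with parameters $h$ and $1/4$. By the Chernoff bound it is less than $h/8$ with probability at most $e^{-h/32}$.

There are at most $ne^{n/200}$ pairs $(i,q)$. For large $n$ we have $ne^{n/200}e^{-h/32}<1$ and $h/8\ge n/40$. Hence some $\sigma$ works for all pairs.\qed

\subsection{A matching construction}\label{sec:construction}

Let $b=\lfloor t/(n+1)\rfloor\ge1$. Partition $[n]$ into $g=\lceil n/b\rceil$ groups of at most $b$ nodes each. Since $b\ge t/(2(n+1))$, we have $g\le 4n^2/t+1$.

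Cut the input into \emph{blocks} after every letter of priority $2$. Call a letter \emph{new} if no earlier letter of its block has a node from the same group. The automaton stores the set of groups met in the current block and the total number of new letters. When this number reaches $n+1$, it enters an absorbing state $q_{accept}$. It has $(n+1)2^g+1=O(n2^{4n^2/t})$ states.

On a path in an odd graph no node occurs in two different blocks, as this would give a cycle containing priority $2$. So the new letters have distinct nodes, and there are at most $n$ of them.

On a path in an even graph no node occurs twice in one block, as this would give a cycle with priorities $1$ only. So a block has at most $b$ letters from each group, and the first of them is new. Hence at least $t/b\ge n+1$ of the first $t$ letters are new. This completes the proof of Theorem~\ref{thm:time}.

\section{Proof of Theorem \ref{thm:main}}

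In view of~\eqref{eq:upper}, only the lower bound is needed. Again we prove an explicit version.

\begin{theorem}\label{thm:main-explicit}
Let $K,m\ge1$ be integers. Set $d_0=2Km+2$ and $N=\lceil6^KK\ln(3m)\rceil$. If $d\ge d_0$ and $n\ge Nd_0$, then
$$S(n,d)\ge\frac{m^{K/2}}{2^{K+1}}.$$
\end{theorem}

Let us check that this implies Theorem~\ref{thm:main}. If $n$ is bounded or $d<100\log n$, then Proposition~\ref{prop:linear} is enough. Otherwise take
$$d'=\min\{d,\sqrt n\},\qquad K=\left\lfloor\frac{\log n}{6}\right\rfloor,\qquad m=\left\lfloor\frac{d'}{\log n}\right\rfloor.$$
For large $n$ we have $m\ge100$, $d_0\le d'/3+2\le d'$ and $N\le n^{0.44}$. So Theorem~\ref{thm:main-explicit} applies and gives $S(n,d)\ge\frac12(m/4)^{K/2}=n^{\Omega(\log m)}$. Finally, $\log m=\Omega(\log(2+d/\log n))$. This is clear for $d\le\sqrt n$, and for $\sqrt n<d\le n^2$ both logarithms are of order $\log n$.

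From now on $K,m,d_0,N$ are as in Theorem~\ref{thm:main-explicit}, and $\A$ is an automaton that separates $\Even_{n,d}$ from $\Odd_{n,d}$. We need several definitions to state the main lemma.

\medskip
\textbf{Skeletons.} For $k\in[K]$, $x\in\{0,\ldots,m\}$ and $\tau\in[m]$ define the priorities
$$e_k(x)=2\bigl((k-1)m+x+1\bigr),\qquad o_k(\tau)=e_k(\tau)-1.$$
They lie in $[d_0]$. The even priority $e_k(x)$ is larger than the odd priority $o_k(\tau)$ if $x\ge\tau$, and smaller if $x<\tau$. Also, $o_k(\tau)$ exceeds all the priorities with a smaller index $k$.

For $0\le k\le K$ and $\theta\in[m]^k$ we define two directed multigraphs $E_\theta$ and $O_\theta$, called \emph{skeletons}. Both have the vertex set $V_k=\{0,1,2\}^k$, and the vertex $0^k$ is their \emph{root}. For $k=0$ they have one vertex and no edges. For $k\ge1$ write $\theta=(\theta',\tau)$ with $\tau\in[m]$. The skeleton $E_\theta$ contains three copies of $E_{\theta'}$, and $O_\theta$ contains three copies of $O_{\theta'}$. Copy $i\in\{0,1,2\}$ has the vertices $iu$ with $u\in V_{k-1}$. For every $u\in V_{k-1}$ we add:
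\begin{itemize}
\item \emph{forward} edges from $0u$ to the root of copy $1$. In $E_\theta$ there is one of priority $e_k(x)$ for every $x\ge\tau$, and in $O_\theta$ there is one of priority $e_k(x)$ for every $x<\tau$;
\item a \emph{backward} edge from $1u$ to the root of copy $0$, of priority $o_k(\tau)$, in both skeletons;
\item \emph{exit} edges from $0u$ to the root of copy $2$, one of priority $e_k(x)$ for every $x\in\{0,\ldots,m\}$, in both skeletons.
\end{itemize}

The largest priority on a cycle is always even in $E_\theta$ and always odd in $O_\theta$. For a cycle inside one copy this holds by induction. No edge leaves copy $2$, so any other cycle has a forward edge, a backward edge and no exit edge. Its largest priority is on a forward edge in $E_\theta$, and on a backward edge in $O_\theta$.

\medskip
\textbf{Names.} We call the elements of $[N]$ \emph{names}, and we identify $[N]\times[d_0]$ with a subset of $[n]$. For a name $v$ and a priority $l\in[d_0]$, let $\langle v,l\rangle$ be the input letter with node $(v,l)$ and priority $l$.

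A \emph{naming} of $V_k$ is a family $P=(P_u)_{u\in V_k}$ of pairwise disjoint subsets of $[N]$. It is \emph{full} if all these sets are non-empty. We write $X\subseteq P$ if $X_u\subseteq P_u$ for all $u$. Suppose that a walk in a skeleton visits $u_1,u_2,\ldots$ and that its $j$th edge has priority $l_j$. We say that it \emph{spells} every word $\langle v_1,l_1\rangle\langle v_2,l_2\rangle\ldots$ with $v_j\in P_{u_j}$. Such a word has one letter for each edge.

\begin{proposition}\label{prop:realize}
Let $P$ be full. Every word spelled by an infinite walk in $E_\theta$ is in $\Even_{n,d}$. Every word spelled by a finite walk in $O_\theta$ is a prefix of a word in $\Odd_{n,d}$.
\end{proposition}

\begin{proof}
We turn a skeleton into a game graph on $[n]$. For each skeleton edge from $u$ to $u'$ of priority $l$, and for all $v\in P_u$, $v'\in P_{u'}$ and $l'\in[d_0]$, include the edge from $(v,l)$ to $(v',l')$ with priority $l$. The priority is determined by the source, so no parallel edges are needed. At every node still without outgoing edges put a loop, of priority $2$ in the case of $E_\theta$ and of priority $1$ in the case of $O_\theta$.

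A cycle that uses one of these loops uses no other edge. Every other cycle projects to a cycle of the skeleton with the same priorities, because a name belongs to at most one set $P_u$. So the game graph is even for $E_\theta$ and odd for $O_\theta$. Each spelled word describes a path in it. For the last letter of a finite word the required edge exists because $P$ is full.
\end{proof}

\textbf{Joint moves.} An \emph{instance of level $k$} is a pair $\omega=(\theta,P)$, where $\theta\in[m]^k$ and $P$ is a naming of $V_k$. A \emph{configuration} is an element of $V_k\times Q$. We write
$$(u,q)\Rightarrow_\omega(u',q')$$
if there are two non-empty walks from $u$ to $u'$, one in $O_\theta$ and one in $E_\theta$, that spell words $f$ and $g$ with $\delta(q,f)=\delta(q,g)=q'$. This relation is transitive, and it can only grow when the sets $P_u$ grow.

Let $R_\omega(q)$ consist of $(0^k,q)$ and of all configurations $c$ with $(0^k,q)\Rightarrow_\omega c$. Call a state $q$ \emph{terminating for $\omega$} if there is no infinite chain $(0^k,q)\Rightarrow_\omega c_1\Rightarrow_\omega c_2\Rightarrow_\omega\ldots$

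\begin{proposition}\label{prop:terminating}
If $P$ is full, then $q_{start}$ is terminating for $(\theta,P)$.
\end{proposition}

\begin{proof}
Suppose that there is an infinite chain, and apply Proposition~\ref{prop:realize}. The concatenation of the words $g$ along the chain is in $\Even_{n,d}$, so the state in some $c_j$ is $q_{accept}$. The concatenation of the first $j$ words $f$ leads to the same state. But it is a prefix of a word in $\Odd_{n,d}$, a contradiction.
\end{proof}

For $0<\rho\le3^{-k}$, let $\D_{k,\rho}$ be the following distribution on instances of level $k$. The vector $\theta$ is uniform in $[m]^k$. Independently of $\theta$ and of the other names, each name is placed in at most one of the sets $P_u$, and each of these sets receives it with probability $\rho$. For a function $W$ on configurations and a set $R$ of configurations, we write $W(R)=\sum_{c\in R}W(c)$. Here is the main lemma.

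\begin{lemma}\label{lem:weights}
Let $0\le k\le K$ and $2^k6^{-K}\le\rho\le3^{-k}$. One can assign to every instance $\omega=(\theta,P)$ of level $k$ a function $W_\omega\colon V_k\times Q\to[0,\infty)$ so that:
\begin{description}
\item[\textup{(a)}] $\Ex_{\omega\sim\D_{k,\rho}}W_\omega(V_k\times Q)\le(2^{k+1}-1)\,|Q|$;
\item[\textup{(b)}] $W_\omega(R_\omega(q))\ge m^{k/2}$ whenever $P$ is not full or $q$ is terminating for $\omega$.
\end{description}
\end{lemma}

Theorem~\ref{thm:main-explicit} follows by taking $k=K$ and $\rho=3^{-K}$. By Proposition~\ref{prop:terminating}, item (b) applies to $q_{start}$ for every $\omega$. So the total weight is always at least $m^{K/2}$, and (a) gives $m^{K/2}\le2^{K+1}|Q|$.

\subsection{Proof sketch of Lemma \ref{lem:weights}}

There are two reasons why $\A$ may need many states. Many states may be reachable within one instance, or different instances may lead to different states. The weights account for both: a configuration that matters for only a small fraction of instances can be given a large weight in those instances.

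For the induction step we go around copies $0$ and $1$ by joint moves for as long as possible. When this stops, no forward edge can be crossed jointly. So at every configuration $c$ that we can still reach in copy $0$, the automaton distinguishes the priorities below $o_k(\tau)$ from those above it, and no joint moves in copy $1$ make it forget the difference. We say that $\tau$ is a \emph{cut} at $c$.

If every such $c$ has at most $\sqrt m$ cuts, then a random $\tau$ is among them with probability at most $1/\sqrt m$. We can therefore afford to multiply the weights by $\sqrt m$ when this happens. If some $c$ has more than $\sqrt m$ cuts, then the exit edges lead from $c$ to more than $\sqrt m$ disjoint sets of configurations, each of which is heavy by induction. In both cases we gain a factor $\sqrt m$.

The second case needs care. The cuts refer to copy $1$, while the exit edges lead to copy $2$, and $\A$ may recognize the copy by its names. However, the names of copy $1$ form a random half of all the names of copies $1$ and $2$, and removing names never destroys a cut. So a random half of the names of copy $2$ gives, on average, at least as many cuts as the names of copy $1$. This costs only a factor $2$ in $\rho$ per level.

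\subsection{Proof of Lemma \ref{lem:weights}}

We use induction on $k$. For $k=0$ let $W_\omega$ be identically $1$. Item (a) is clear, and (b) holds because $R_\omega(q)$ is non-empty.

Let $k\ge1$. The induction hypothesis applies to $(k-1,\rho)$ and to $(k-1,\rho/2)$. Denote the resulting weights by $W'$ and $W''$, respectively.

Consider an instance $\omega=(\theta,P)$ of level $k$, with $\theta=(\theta',\tau)$. For $i\in\{0,1,2\}$ define a naming $P^i$ of $V_{k-1}$ by $P^i_u=P_{iu}$. For a configuration $c=(u,p)$ of level $k-1$ write $ic=(iu,p)$. If $X\subseteq P^i$, then $c\Rightarrow_{(\theta',X)}c'$ implies $ic\Rightarrow_\omega ic'$, since both walks can be made in copy $i$. By transitivity we get the following.

\begin{proposition}\label{prop:lift}
Suppose that $q$ is terminating for $\omega$, that $(i0^{k-1},p)\in R_\omega(q)$, and that $X\subseteq P^i$. Then $p$ is terminating for $(\theta',X)$, and $ic\in R_\omega(q)$ for all $c\in R_{(\theta',X)}(p)$.
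\end{proposition}

\textbf{Step 1: cuts.} Let $c=(u,p)\in V_{k-1}\times Q$ and let $X$ be a naming of $V_{k-1}$. If $P^0_u$ is empty, set $\Cut(c,X)=\varnothing$. Otherwise put
\begin{equation}\label{eq:px}
v=\min P^0_u,\qquad p_x=\delta(p,\langle v,e_k(x)\rangle)\quad\text{for }x=0,\ldots,m,
\end{equation}
and define
$$\Cut(c,X)=\bigl\{j\in[m]:\ R_{(\theta',X)}(p_x)\cap R_{(\theta',X)}(p_y)=\varnothing\text{ whenever }x<j\le y\bigr\}.$$
Besides $c$ and $X$, this set depends only on $\theta'$ and $P^0$. Since the sets $R_{(\theta',X)}(p_x)$ grow with $X$,
\begin{equation}\label{eq:monotone}
X\subseteq Y\quad\text{implies}\quad\Cut(c,X)\supseteq\Cut(c,Y).
\end{equation}

Let $T$ be a uniformly random subset of $[N]$, independent of everything else. For a naming $X$, let $X\cap T$ be the naming $(X_u\cap T)_u$. Define a naming $Z$ of $V_{k-1}$ by $Z_u=P^1_u\cup P^2_u$, and set
$$\beta(c)=\Ex_T|\Cut(c,Z\cap T)|.$$
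For a fixed $c$, this number depends only on $\theta'$, $P^0$ and $Z$.

\medskip
\textbf{Step 2: the weights.} We put $W_\omega=F_\omega+G_\omega+H_\omega$, where the three summands are zero except as follows.
\begin{itemize}
\item If $\beta(c)\le\sqrt m$ and $\tau\in\Cut(c,P^1)$, then $F_\omega(0c)=\sqrt m\cdot W'_{(\theta',P^0)}(c)$.
\item For all $c\in V_{k-1}\times Q$ we set $G_\omega(2c)=\Ex_TW''_{(\theta',P^2\cap T)}(c)$.
\item If $P$ is not full, then $H_\omega(0^k,q)=m^{k/2}$ for all $q\in Q$.
\end{itemize}

\textbf{Step 3: proof of (a).} Let $\omega\sim\D_{k,\rho}$, and condition on $\theta'$, $P^0$ and $Z$. Then $\tau$ is still uniform in $[m]$. Each name of $Z_u$ lies in $P^1_u$ with probability $1/2$, independently of $\tau$ and of the other names. So $P^1$ is distributed as $Z\cap T$, and the conditional probability of the event $\tau\in\Cut(c,P^1)$ is $\beta(c)/m$. This is at most $1/\sqrt m$ if $\beta(c)\le\sqrt m$, and otherwise $F_\omega(0c)=0$. Hence the conditional expectation of $F_\omega(0c)$ is at most $W'_{(\theta',P^0)}(c)$. Since $(\theta',P^0)\sim\D_{k-1,\rho}$, we obtain
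$$\Ex F_\omega(V_k\times Q)\le(2^k-1)|Q|.$$

Next, $(\theta',P^2\cap T)\sim\D_{k-1,\rho/2}$, and so
$$\Ex G_\omega(V_k\times Q)\le(2^k-1)|Q|.$$

Finally, $P$ fails to be full with probability at most $3^ke^{-\rho N}$. We have $\rho N\ge6^{-K}N\ge K\ln(3m)$, and therefore
$$\Ex H_\omega(V_k\times Q)\le|Q|\cdot m^{k/2}\,3^k\,(3m)^{-K}\le|Q|.$$
The three bounds add up to (a).

\medskip
\textbf{Step 4: proof of (b).} If $P$ is not full, the summand $H_\omega$ gives (b), because $(0^k,q)\in R_\omega(q)$. So assume that $P$ is full and that $q$ is terminating for $\omega$.

There is a state $q^*$ such that $(0^k,q^*)\in R_\omega(q)$ and
\begin{equation}\label{eq:stuck}
\text{no state $q'$ satisfies }(0^k,q^*)\Rightarrow_\omega(0^k,q').
\end{equation}
Otherwise we could build an infinite chain from $(0^k,q)$. Put $R^*=R_{(\theta',P^0)}(q^*)$. By Proposition~\ref{prop:lift} and the induction hypothesis,
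\begin{equation}\label{eq:Rstar}
W'_{(\theta',P^0)}(R^*)\ge m^{(k-1)/2},\qquad\text{and}\qquad 0c\in R_\omega(q)\text{ for all }c\in R^*.
\end{equation}

We claim that
\begin{equation}\label{eq:iscut}
\tau\in\Cut(c,P^1)\quad\text{for all }c\in R^*.
\end{equation}
Suppose that this fails for $c=(u,p)$, and use the notation~\eqref{eq:px}. Then for some $x<\tau\le y$ the sets $R_{(\theta',P^1)}(p_x)$ and $R_{(\theta',P^1)}(p_y)$ have a common element $(u',p')$. So there are two walks in copy $1$ from its root to $1u'$, possibly empty. One is in $O_\theta$ and spells a word $f$ with $\delta(p_x,f)=p'$. The other is in $E_\theta$ and spells a word $g$ with $\delta(p_y,g)=p'$.

The forward edge of priority $e_k(x)$ is present in $O_\theta$, and the one of priority $e_k(y)$ is present in $E_\theta$. Take any $v'\in P^1_{u'}$. The words
$$\langle v,e_k(x)\rangle\,f\,\langle v',o_k(\tau)\rangle\qquad\text{and}\qquad\langle v,e_k(y)\rangle\,g\,\langle v',o_k(\tau)\rangle$$
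are spelled by walks from $0u$ to $0^k$ in $O_\theta$ and in $E_\theta$, respectively. Both lead from $p$ to the state $q'=\delta(p',\langle v',o_k(\tau)\rangle)$. Hence $0c\Rightarrow_\omega(0^k,q')$. Since $c\in R^*$, we also have $0c=(0^k,q^*)$ or $(0^k,q^*)\Rightarrow_\omega0c$. This contradicts~\eqref{eq:stuck} and proves~\eqref{eq:iscut}.

\medskip
\emph{Case 1: $\beta(c)\le\sqrt m$ for all $c\in R^*$.} By~\eqref{eq:Rstar}, \eqref{eq:iscut} and the definition of $F_\omega$,
$$F_\omega(R_\omega(q))\ge\sqrt m\cdot W'_{(\theta',P^0)}(R^*)\ge m^{k/2}.$$

\emph{Case 2: $\beta(c)>\sqrt m$ for some $c=(u,p)\in R^*$.} Use the notation~\eqref{eq:px} for this $c$. The exit edges belong to both skeletons, so $0c\Rightarrow_\omega(20^{k-1},p_x)$ for every $x\in\{0,\ldots,m\}$. Thus all configurations $(20^{k-1},p_x)$ lie in $R_\omega(q)$. Let
$$M=\{c'\in V_{k-1}\times Q:\ 2c'\in R_\omega(q)\}.$$

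Fix $T$ and put $X=P^2\cap T$. By Proposition~\ref{prop:lift}, each $p_x$ is terminating for $(\theta',X)$, and $R_{(\theta',X)}(p_x)\subseteq M$. By the induction hypothesis, each of these sets has weight at least $m^{(k-1)/2}$ under $W''_{(\theta',X)}$. The sets with $x\in\Cut(c,X)$ are pairwise disjoint: for two cuts $x<y$, apply the definition of a cut with $j=y$. Since $X\subseteq Z\cap T$, we get from~\eqref{eq:monotone} that
$$W''_{(\theta',X)}(M)\ge|\Cut(c,X)|\cdot m^{(k-1)/2}\ge|\Cut(c,Z\cap T)|\cdot m^{(k-1)/2}.$$
Neither $c$ nor $M$ depends on $T$. Averaging over $T$ gives
$$G_\omega(R_\omega(q))=\Ex_TW''_{(\theta',P^2\cap T)}(M)\ge\beta(c)\cdot m^{(k-1)/2}>m^{k/2}.$$

So (b) holds in both cases. This proves Lemma~\ref{lem:weights}, and with it Theorems~\ref{thm:main-explicit} and~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BC} M.~Boja\'nczyk and W.~Czerwi\'nski. \emph{An Automata Toolbox}. Lecture notes, University of Warsaw, 2018.

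\bibitem{CJKLS} C.~S.~Calude, S.~Jain, B.~Khoussainov, W.~Li and F.~Stephan. Deciding parity games in quasipolynomial time. In \emph{STOC}, 2017.

\bibitem{CK} A.~Chakrabarti and S.~Kale. Strong fooling sets for multi-player communication with applications to deterministic estimation of stream statistics. In \emph{FOCS}, 2016. ECCC TR16-111.

\bibitem{CFGO} T.~Colcombet, N.~Fijalkow, P.~Gawrychowski and P.~Ohlmann. The theory of universal graphs for infinite duration games. arXiv:2104.05262.

\bibitem{Comin} C.~Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645.

\bibitem{CDFJLP} W.~Czerwi\'nski, L.~Daviaud, N.~Fijalkow, M.~Jurdzi\'nski, R.~Lazi\'c and P.~Parys. Universal trees grow inside separating automata: quasi-polynomial lower bounds for parity games. In \emph{SODA}, 2019. arXiv:1807.10546.

\bibitem{EJ} E.~A.~Emerson and C.~S.~Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

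\bibitem{JL} M.~Jurdzi\'nski and R.~Lazi\'c. Succinct progress measures for solving parity games. In \emph{LICS}, 2017. arXiv:1702.05051.

\bibitem{KV} A.~Kozachinskiy and M.~Vyalyi. An application of communication complexity, Kolmogorov complexity and extremal combinatorics to parity games. arXiv:1902.07175.

\bibitem{Leh} K.~Lehtinen. A modal $\mu$ perspective on solving parity games in quasi-polynomial time. In \emph{LICS}, 2018.

\bibitem{Parys} P.~Parys. Parity games: another view on Lehtinen's algorithm. In \emph{CSL}, 2020. arXiv:1910.03919.

\bibitem{VC} V.~N.~Vapnik and A.~Ya.~Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory of Probability and Its Applications}, 16(2):264--280, 1971.

\end{thebibliography}

\end{document}
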